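\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathscr{C}}
\newcommand{\Cab}{\overline{\mathscr{C}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pot}{\mathcal{P}}
\newcommand{\Ric}{\mathcal{R}}
\renewcommand{\O}{\Omega}
\renewcommand{\d}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
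\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Optimal stability and endpoint uniqueness for the inverse problem of the Schr\"odinger equation in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Forewords}
This manuscript sharpens the main theorem of Bl{\aa}sten \cite{Bl} to the best possible exponent and extends it to rougher potentials. Besides textbook material, the proofs use one published result, which is quoted as theorem \ref{MV}. The dependence of the constants on the a priori bounds is not tracked.

\section{Abstract}
We study the recovery of a complex potential $q$ from the Cauchy data of $\Delta u+qu=0$ in a bounded Lipschitz domain $\O\subset\R^2$. Let $d$ be the distance between the Cauchy data of $q_1$ and $q_2$. It is at most $C\norm{\Lambda_{q_1}-\Lambda_{q_2}}$ when the Dirichlet-Neumann maps exist, but their existence is not assumed. We prove the following.
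\begin{enumerate}
\item For every $s>0$ and $1\le p\le\infty$, potentials in a bounded subset of $W^{s,p}(\O)$ satisfy
\[
\norm{q_1-q_2}_{L^p(\O)}\le C\big(\ln(e+d^{-1})\big)^{-s}.
\]
For distributions supported in $\overline\O$ and bounded in $H^s(\R^2)$, $s>-1$, the same holds in the $H^t$ norm, $-1\le t<s$, with the exponent $s-t$ (theorem \ref{stability}).
\item All these exponents are optimal, even for real potentials (theorem \ref{lower}).
\item Uniqueness holds for all infinitesimally form bounded distributions supported in $\overline\O$, in particular in $L\log L$ (theorem \ref{main}). The Cauchy data of $H^1$ solutions do not determine potentials in $L(\log L)^a$ for any $a<1$ (theorem \ref{counter}).
\end{enumerate}

The idea is to find one complex solution $e^h$ without zeros. It turns the equation into a Dirac system with coefficients in $L^2$. For that system we use Bukhgeim's phases $\frac12(nz^2+\bar kz)$, but we fix $n$ and let $k$ run over the whole plane. The data then give a Fourier transform of the unknown difference, up to an error which is a small multiple of that same difference and can be absorbed. This reaches frequencies of size $\ln d^{-1}$, whereas the usual passage to the limit in $n$ reaches only $(\ln d^{-1})^{1/2}$.

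The estimate in \cite{Bl} has the exponent $\min(4s,1)/8$ in the $L^2$ norm for $p>2$. Bl{\aa}sten, Imanuvilov and Yamamoto \cite{BIY} obtained $s/2$ for $p=2$, $s\in(0,1]\setminus\{\frac12\}$ and $q_1-q_2\in H^s_0(\O)$. For smoother potentials see \cite{NS}, and \cite{Sa} for those of conductivity type. Uniqueness in $L^p$ was proved for $p>2$ in \cite{IY,BIY}, for $p>4/3$ in \cite{BTW}, and recently for $p>1$ by C\^arstea and Wang \cite{CW} and by Feizmohammadi \cite{Fe}. For $C^m$ potentials in the plane, Mandache \cite{Ma} ruled out exponents above $m$ in the complex case and above $3m/2$ in the real case.

Several ingredients are borrowed. Quadratic phases are due to Bukhgeim \cite{Bu}, and were applied to Dirac systems also in \cite{AGTU,LTV}. The passage from a conductivity to a Dirac system is from \cite{BU,Fr}. Working with $L^2$ coefficients and $L^4$ norms in $(z,k)$ follows Nachman, Regev and Tataru \cite{NRT}. The spaces and the averaging in section \ref{secZeros} are those of Haberman and Tataru \cite{HT}.

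\section{Notation and general remarks}
\begin{itemize}
\item We identify $\R^2$ with $\C$ and write $k\cdot z=\Re(\bar kz)$ and $D_r=\{\abs z<r\}$. After a dilation we may assume $\overline\O\subset D_1$. Potentials given as functions on $\O$ are extended by zero.
\item Pairings and products of gradients are bilinear, so $\nabla h\cdot\nabla h=4\,\d h\,\db h$.
\item Norms are over $\C$ if no set is indicated, and $\norm{\cdot}_p$ is the $L^p$ norm. In $L^p(\C,k)$ the variable is $k$.
\item $\widehat f(\xi)=\int e^{-i\xi\cdot z}f\,dm$, and $\Pi_K$ is the Fourier projection to $\abs\xi>K$.
\item $\omega(t)=1/\ln(e+t^{-1})$ and $\omega(0)=0$.
\item For $s>0$, the Besov space $B^s_{p,\infty}(\O)$ consists of the restrictions of those $f\in L^p(\C)$ with $\norm{\sum_{j=0}^m(-1)^j\binom mjf(\cdot+jy)}_p\le C\abs y^s$, where $m>s$ is an integer. It contains $W^{s,p}(\O)$, and $C^s(\overline\O)$ if $p=\infty$.
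\item $\M$ is the space of distributions $q$, and $\N$ the space of functions $F$, such that
\[
\abs{\pair{q,uv}}\le\norm q_\M\norm u_{H^1}\norm v_{H^1},\qquad \norm{Fu}_2\le\norm F_\N\norm u_{H^1}
\]
for $u,v\in C_c^\infty(\C)$, the norms being the best constants. Both expressions extend to $H^1$ by continuity. The closures of $L^\infty$ in these spaces are $\M_0$ and $\N_0$. Note that $L^4\subset\N_0$ continuously.
\item If $F,F'\in\N$, then $FF'$ and the first derivatives of $F$ are in $\M$. By density the product rule holds for $Fu$, $u\in H^1_{loc}$. By duality $\norm{Fg}_{H^{-1}}\le\norm F_\N\norm g_2$.
\item If $\nabla h\in\N$ we write $\Ric h=-\Delta h-\nabla h\cdot\nabla h\in\M$. Formally this is the potential for which $e^h$ is a solution.
\item Our class of potentials is $\Pot=\{q\in\M_0:\supp q\subset\overline\O\}$ with the norm of $\M$. It embeds continuously into $H^{-1}$.
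\end{itemize}

\begin{remark}\label{examples}
A distribution supported in $\overline\O$ is in $\Pot$ exactly when it is infinitesimally form bounded, meaning that $\abs{\pair{q,\abs u^2}}\le\eps\norm{\nabla u}_2^2+C_\eps\norm u_2^2$ for every $\eps>0$. Necessity is clear. Conversely, this inequality, Rellich's theorem and polarization make $q:H^1\to H^{-1}$ compact. Then the translates of $q$ vary continuously in $\M$, so its mollifications converge there.

Trudinger's inequality gives $L\log L(\O)\subset\Pot$. A product of two $H^1$ functions lies in $H^\sigma$ for each $\sigma<1$, so $H^s\subset\M_0$ for $s>-1$. By Rellich's theorem, a bounded set in such an $H^s$ with supports in $\overline\O$ is relatively compact in $\Pot$. This covers bounded sets of $L^p(\O)$, $p>1$, because $L^p\subset H^{1-2/p}$ for $1<p\le2$.
\end{remark}

\section{Stationary phase method}
Let $D=D_5$, and let $\Ca$, $\Cab$ be the integral operators on $D$ with kernels $1/\pi(z-\zeta)$ and $1/\pi(\bar z-\bar\zeta)$. They are right inverses of $\db$ and $\d$, and are antisymmetric. They map $L^{4/3}(D)\to L^4(D)$ and $L^2(D)\to H^1(D)$, and are compact on $L^{4/3}(D)$. For $n>0$ and $k\in\C$ put
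\[
\Phi=\tfrac12(nz^2+\bar kz),\qquad E=e^{i(\Phi+\overline\Phi)}=e^{in\Re z^2}e^{ik\cdot z}.
\]

\begin{lemma}\label{phase}
Let $1\le p<2$ and $b\in L^p(D)$. The norm of $\int_DEb\,dm$ in $L^{p'}(\C,k)$ is at most $C\norm b_p$, with $C$ independent of $n$, and it tends to zero as $n\to\infty$.
\end{lemma}
\begin{proof}
The bound is the Hausdorff-Young inequality, so for the limit we may take $b\in C_c^\infty(D)$. The Fourier transform of $e^{in\Re z^2}$ has modulus $\pi/n$. Hence the $L^\infty(\C,k)$ norm is at most $Cn^{-1}\norm{\widehat b}_1$, while the $L^2(\C,k)$ norm equals $2\pi\norm b_2$. H\"older's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{cauchy}
For $b\in L^2(D)$ we have $\norm{\Ca(Eb)}_{L^4(D\times\C)}\le C\norm b_2$, where the variables are $(z,k)$ and $C$ is independent of $n$. Moreover, as $n\to\infty$,
\begin{equation}\label{small}
\norm{\Ca(Eb)}_{L^4(D\times\C)}\to0,\qquad \sup_k\norm{\Cab\,Eb\,\Ca}_{L^{4/3}(D)\to L^4(D)}\to0,
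\end{equation}
uniformly for $b$ in compact subsets of $L^2(D)$. The operators $\Ca$ and $\Cab$ may be exchanged.
\end{lemma}
\begin{proof}
Apply lemma \ref{phase} with $p=4/3$ to $b(\zeta)/(z-\zeta)$. This gives
\[
\int_\C\abs{\Ca(Eb)(z)}^4\,dm(k)\le C\big(\abs b^{4/3}*\abs{\cdot}^{-4/3}\big)(z)^3,
\]
and the left side tends to zero wherever the right side is finite. By the Hardy-Littlewood-Sobolev inequality $L^{3/2}\to L^3$, the integral of the right side is at most $C\norm b_2^4$. The bound follows, and so does the first limit by dominated convergence.

Both quantities in \eqref{small} are seminorms in $b$ bounded by $C\norm b_2$. So the uniformity is automatic, and it remains to prove the second limit for a fixed $b\in L^\infty(D)$. Let $F\in L^{4/3}(D)$. By lemma \ref{phase} with $p=1$, the function $\sup_k\abs{\Cab(EF)}$ tends to zero almost everywhere. It is dominated by $\abs F*\abs{\cdot}^{-1}\in L^4$, so $\sup_k\norm{\Cab(EF)}_{L^4(D)}\to0$. This is uniform for $F$ in compact sets, and $b\,\Ca$ is compact on $L^{4/3}(D)$.
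\end{proof}

\section{Bukhgeim type solutions}
We first solve a pair of Dirac systems with $L^2$ coefficients. Afterwards we convert their solutions into solutions of Schr\"odinger equations.

\begin{theorem}\label{dirac}
Let $\mathcal A\subset L^2(D)$ be compact. There are $n$ and $C$ with the following property. For $A,B,A',B'\in\mathcal A$ and $k\in\C$ there are $U,V,U',V'\in L^4(D)$, with norms at most $Ce^{C\abs k}$, such that
\begin{equation}\label{system}
\db U=AV,\quad \d V=BU,\qquad \db U'=B'V',\quad \d V'=A'U',
\end{equation}
and for all $a,b\in L^2(D)$
\begin{equation}\label{almostFourier}
\Big\lVert\int_D(aVU'+bUV'-bE)\,dm\Big\rVert_{L^2(\C,k)}\le\tfrac12\big(\norm a_2+\norm b_2\big).
\end{equation}
\end{theorem}
\begin{proof}
Let $\eps>0$ be small. Fix $n$ so that the quantities in \eqref{small}, and those with $\Ca$ and $\Cab$ exchanged, are at most $\eps$ on $\mathcal A$. Multiplication by $\overline EA$ maps $L^4(D)\to L^{4/3}(D)$ with norm at most $\norm A_2$. So for each $k$ a Neumann series solves
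\[
g=\Cab(EB)+\Cab\big(EB\,\Ca(\overline EAg)\big),\qquad \norm g_{L^4(D)}\le2\norm{\Cab(EB)}_{L^4(D)}.
\]
Put $f=1+\Ca(\overline EAg)$, so that $g=\Cab(EBf)$. In the same way we solve $f'=1+\Cab(\overline EA'g')$, $g'=\Ca(EB'f')$. The functions $f-1,g,f'-1,g'$ are bounded in $L^4(D)$ uniformly in $k$. Their norms in $L^4(D\times\C)$ are at most $C\eps$, where $C$ depends only on $\mathcal A$. Now
\[
U=e^{i\Phi}f,\quad V=e^{-i\overline\Phi}g,\qquad U'=e^{-i\Phi}g',\quad V'=e^{i\overline\Phi}f'
\]
satisfy \eqref{system} and the growth bound. By antisymmetry, the integral in \eqref{almostFourier} equals
\[
\int_D\Big(a\overline Egg'+bE(f-1)(f'-1)-A\overline E\,\Ca(Eb)\,g-A'\overline E\,\Cab(Eb)\,g'\Big)dm.
\]
Apart from unimodular factors, each term is the product of one function in $L^2(D)$ and two in $L^4(D\times\C)$. H\"older's inequality and lemma \ref{cauchy} bound the $L^2(\C,k)$ norm by $C\eps(\norm a_2+\norm b_2)$.
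\end{proof}

\begin{lemma}[Regularity]\label{regularity}
Let $\mathcal F\subset\N_0$ be compact and $0<r<R$. Suppose $W=(W_1,\dots,W_m)\in L^4(D_R)$ satisfies $\mathcal D_iW_i=\sum_jF_{ij}W_j$, where $\mathcal D_i\in\{\d,\db\}$ and $F_{ij}\in\mathcal F$. Then $\norm W_{H^1(D_r)}\le C\norm W_{L^4(D_R)}$ with $C=C(\mathcal F,m,r,R)$.
\end{lemma}
\begin{proof}
By compactness $F=F'+F''$ with $\norm{F'}_\N\le\eps$ and $\norm{F''}_\infty\le C_\eps$. Take $\eta\in C_c^\infty(D_R)$ equal to one on $D_r$. Let $\mathcal D^{-1}$ be the diagonal matrix of the appropriate Cauchy operators of $D_R$. Since $\eta W$ has compact support,
\[
\eta W=\mathcal D^{-1}(F'\eta W)+\mathcal D^{-1}\big(F''\eta W+(\mathcal D\eta)W\big).
\]
The last term has $H^1(D_R)$ norm at most $C\norm W_{L^4(D_R)}$. We have $\norm{F'}_{L^2(D_R)}\le C\eps$, so for small $\eps$ the operator $\mathcal D^{-1}F'$ has norm at most $\frac12$ both on $L^4(D_R)$ and on $H^1(D_R)$. Thus $\eta W$ is the sum of a Neumann series which converges in $H^1(D_R)$.
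\end{proof}

\begin{lemma}\label{convert}
Let the first derivatives of $h,\tilde h\in H^1_{loc}$ belong to a compact set $\mathcal F\subset\N_0$, and let $w=h-\tilde h$ have compact support in $D_4$. Suppose that $U,V,U',V'\in L^4(D)$ solve \eqref{system} with
\begin{equation}\label{coefficients}
A=-\d h,\quad B=-\db h,\qquad A'=\d\tilde h,\quad B'=\db\tilde h.
\end{equation}
Then there are solutions $u,\tilde u\in H^1(D_4)$ of $(\Delta+\Ric h)u=0$ and $(\Delta+\Ric\tilde h)\tilde u=0$, with norms at most $C_{\mathcal F}\norm{(U,V,U',V')}_{L^4(D)}$, such that
\begin{equation}\label{identity}
\pair{\Ric h-\Ric\tilde h,u\tilde u}=4\int_D\big(\d w\,VU'+\db w\,UV'\big)dm.
\end{equation}
\end{lemma}
\begin{proof}
By lemma \ref{regularity} the four functions are in $H^1_{loc}(D)$. Subtract a common constant from $h$ and $\tilde h$ so that $h$ has mean zero in $D$. By Trudinger's inequality $\norm{e^{\pm h}}_{L^p(D)}\le C_{\mathcal F,p}$ for all $p<\infty$, and $e^{\pm h}\in W^{1,p}(D)$ for $p<2$. From \eqref{system},
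\[
\db(e^{-h}U)=-e^{-h}(\db h\,U+\d h\,V)=\d(e^{-h}V).
\]
Hence there is $v\in W^{1,3}(D)\subset L^\infty(D)$ of mean zero with $\d v=e^{-h}U$ and $\db v=e^{-h}V$. The function $u=e^hv$ has $\norm u_{L^4(D)}\le C\norm{(U,V)}_{L^4(D)}$ and
\begin{equation}\label{du}
\d u=\d h\,u+U,\qquad \db u=\db h\,u+V.
\end{equation}
Put $\tilde u=U'+V'$. Lemma \ref{regularity}, applied to $(U,V,u)$ and to $(U',V')$, gives the $H^1(D_4)$ bounds. The equations follow from the product rule:
\begin{align*}
\db\d u&=(\db\d h)u+\d h(\db h\,u+V)-\d h\,V=-\tfrac14(\Ric h)u,\\
\d\db\tilde u&=\d(\db\tilde h\,V')+\db(\d\tilde h\,U')=(\d\db\tilde h+\d\tilde h\,\db\tilde h)\tilde u=-\tfrac14(\Ric\tilde h)\tilde u.
\end{align*}
Let $\mu=\frac14(\Ric h-\Ric\tilde h)$. It has the two expressions
\[
\mu=-\db\d w-\d w\,\db h-\d\tilde h\,\db w=-\d\db w-\db w\,\d h-\db\tilde h\,\d w.
\]
Pair the first with $uU'$ and the second with $uV'$, and integrate the outer derivative by parts. By \eqref{system} and \eqref{du},
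\begin{align*}
\pair{\mu,uU'}&=\int\d w\,VU'\,dm+\int u\big(\db\tilde h\,\d w\,V'-\d\tilde h\,\db w\,U'\big)dm,\\
\pair{\mu,uV'}&=\int\db w\,UV'\,dm+\int u\big(\d\tilde h\,\db w\,U'-\db\tilde h\,\d w\,V'\big)dm.
\end{align*}
Their sum is \eqref{identity}.
\end{proof}

\section{Solutions without zeros}\label{secZeros}
The aim of this section is to write an arbitrary $q\in\Pot$ as $\Ric h$. The function $e^h$ will be one of Faddeev's exponentially growing solutions. These need not be bounded for our potentials, so we construct the logarithm directly. We use the following result, whose norm bound follows from the inclusion by the closed graph theorem.

\begin{theorem}[Maz'ya and Verbitsky {\cite[section 4]{MV}}]\label{MV}
If $q\in\M$, then the components of $\nabla(1-\Delta)^{-1}q$ belong to $\N$, with norms at most $C\norm q_\M$.
\end{theorem}

The operator $L=e^{-iz/2}\Delta e^{iz/2}=\Delta+2i\db$ has the symbol $-\sigma$, where $\sigma(\xi)=\xi(\bar\xi+1)$. Let $X$ and $Y$ consist of the tempered distributions with locally integrable Fourier transform for which
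\[
\norm u_X=\norm{\abs\sigma^{1/2}\widehat u}_2,\qquad \norm F_Y=\norm{\abs\sigma^{-1/2}\widehat F}_2
\]
are finite. Since $1/\sigma$ is locally integrable, these are Hilbert spaces in which Schwartz functions are dense. They are dual under $\pair{F,\bar u}$, and $L:X\to Y$ has an isometric inverse $G$. We have $Y\subset H^{-1}$. Conversely,
\begin{equation}\label{intoY}
\norm F_Y\le C\big(\norm F_{H^{-1}}+\norm{\widehat F}_{L^\infty(D_2)}\big).
\end{equation}
Write $[q]=\norm q_Y+\norm q_\M$, and let $Z=\{r\in X:\nabla r\in\N_0\}$ with the norm $\norm r_X+\norm{\nabla r}_\N$. Let $P$ be a Fourier multiplier whose symbol is in $C_c^\infty(D_3)$ and equals one on $D_2$.

\begin{lemma}\label{linear}
For $u\in X$ we have
\begin{equation}\label{embedding}
\norm{Pu}_4+\norm{Pu}_{W^{1,\infty}}+\norm{(1-P)u}_{H^1}\le C\norm u_X.
\end{equation}
In particular $X\subset L^4\cap H^1_{loc}$ and $L^{4/3}\subset Y$. If $q\in\M$ has compact support, then $\norm{qu}_Y\le C[q]\norm u_X$ with an absolute constant.
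\end{lemma}
\begin{proof}
For the first term, split $\widehat{Pu}$ into two pieces, each vanishing near one zero of $\sigma$, and use $\dot H^{1/2}\subset L^4$ after a modulation. The second term is bounded by Cauchy-Schwarz on the Fourier side, and the third by Plancherel's theorem.

Let $v$ be a Schwartz function. The functions $Pu\,\overline{Pv}$, $Pu\,\overline{(1-P)v}$ and $(1-P)u\,\overline{Pv}$ have $H^1$ norms at most $C\norm u_X\norm v_X$ by \eqref{embedding}; for the first one, note that its spectrum is bounded. We pair these with $q\in H^{-1}$, and the remaining part of $u\bar v$ with $q\in\M$. This gives $\abs{\pair{qu,\bar v}}\le C[q]\norm u_X\norm v_X$.
\end{proof}

\begin{lemma}\label{bilinear}
The operator $G:Y\cap\M_0\to Z$ is bounded, and so is the map $(r,r')\mapsto\nabla r\cdot\nabla r'$ from $Z\times Z$ to $Y\cap\M_0$.
\end{lemma}
\begin{proof}
By \eqref{embedding}, $\nabla PG$ maps $Y\to L^\infty$. Next, $(1-P)G=(1-\Delta)^{-1}T$, where $T+1$ is a multiplier with a smooth symbol of order $-1$. So $T$ is convolution with a finite measure, and is bounded on $\M$ and on $L^\infty$. The operator $\nabla(1-\Delta)^{-1}$ has an integrable kernel and maps $\M\to\N$ by theorem \ref{MV}. Hence $\nabla(1-P)G$ maps $\M_0\to\N_0$.

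The product maps $\N_0\times\N_0\to\M_0$, so only its $Y$ norm needs an estimate. Let $r,r'$ have norm one. Use a smooth Fourier cutoff to write $r=a+b$, where $\widehat b$ is supported in $\abs{\xi+1}\le\frac14$ and $\widehat a$ vanishes for $\abs{\xi+1}<\frac18$. On the support of $\widehat a$ we have $\abs\xi^2\le C\abs\sigma$. Together with \eqref{embedding} this gives
\[
\norm{\nabla a}_2+\norm{\nabla b}_4+\norm{\nabla b}_\infty+\norm{\nabla a}_\N\le C.
\]
Split $r'=a'+b'$ likewise. The term $\nabla a\cdot\nabla a'$ is bounded in $L^1\cap H^{-1}$, hence in $Y$ by \eqref{intoY}. The two mixed terms are bounded in $L^{4/3}\subset Y$. Finally, $\nabla b\cdot\nabla b'$ is bounded in $L^2$ and has its spectrum in $\abs{\xi+2}\le\frac12$, where $\sigma$ has no zeros.
\end{proof}

\begin{theorem}\label{riccati}
There is an absolute constant $\eps_0>0$ such that the following hold whenever $q\in\M_0$ has compact support and $[q]\le\eps_0$.
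\begin{enumerate}
\item $L+q:X\to Y$ has an inverse of norm at most $2$.
\item There is $r\in Z$, depending continuously on $q$ in the norm $[\,\cdot\,]$, with $\Ric(iz/2+r)=q$.
\item The function $f=e^r$ satisfies $(L+q)f=0$ and $\norm{f-1}_X\le2[q]$. At distance at least one from $\supp q$ we have $\abs{f-1}\le\frac12$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim follows from lemma \ref{linear}. The equation in the second is $Lr+\nabla r\cdot\nabla r+q=0$. By lemma \ref{bilinear}, the map $r\mapsto-G(q+\nabla r\cdot\nabla r)$ is a contraction on a small ball of $Z$, and its fixed point is Lipschitz in $q$.

By \eqref{embedding} and the Sobolev inequality, $\norm r_m\le C\sqrt m\norm r_X$ for $m\ge4$. Summing the exponential series gives $f-1\in L^4$ and $\nabla f=f\nabla r$. Then $f\in H^1_{loc}$ by lemma \ref{regularity}, and the product rule gives $Lf=(Lr+\nabla r\cdot\nabla r)f=-qf$. The distribution $qf\in H^{-1}$ has compact support, so it is in $Y$ by \eqref{intoY}. Now $f-1+G(qf)$ is an $L^4$ function with spectrum in $\{0,-1\}$, and hence is zero. Thus $f-1\in X$ and $(L+q)(f-1)=-q$, which gives the norm bound. Outside $\supp q$ the function $e^{iz/2}(f-1)$ is harmonic. The mean value property on unit discs gives $\abs{f-1}\le C\norm{f-1}_4\le C\eps_0$ at the stated points.
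\end{proof}

The smallness can be arranged by a rotation and a dilation. For $\kappa\in\C$, $\abs\kappa\ge1$, write $q^\kappa(z)=\abs\kappa^{-2}q(z/\bar\kappa)$. By \eqref{intoY}, the map $q\mapsto q^\kappa$ is continuous from $\Pot$ to $Y\cap\M_0$.

\begin{lemma}\label{average}
For any $q_1,q_2\in\Pot$ there is $\kappa$ such that $[q_1^\kappa]<\eps_0$ and $[q_2^\kappa]<\eps_0$.
\end{lemma}
\begin{proof}
We have $\norm{q^\kappa}_\M\le\norm q_\M$, and $\norm{q^\kappa}_\M\le\abs\kappa^{-2}\norm q_\infty$ for bounded $q$. So $\norm{q^\kappa}_\M\to0$ as $\abs\kappa\to\infty$ for every $q\in\M_0$. Since $\widehat{q^\kappa}(\xi)=\widehat q(\kappa\xi)$,
\[
\norm{q^\kappa}_Y^2=\int\frac{\abs{\widehat q(\xi)}^2}{\abs\xi\abs{\xi+\kappa}}\,dm(\xi).
\]
The mean of this over $N<\abs\kappa<2N$ is at most $C\int\abs{\widehat q}^2\abs\xi^{-1}(N+\abs\xi)^{-1}dm$. For $q\in\Pot$ this tends to zero as $N\to\infty$, because $q\in H^{-1}$ and $\widehat q$ is locally bounded. Apply this to the sum $\norm{q_1^\kappa}_Y^2+\norm{q_2^\kappa}_Y^2$.
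\end{proof}

\section{Cauchy data and the inverse problem}
Let $q\in\Pot$. Since $\O$ is Lipschitz, an $H^1$ function vanishing in $\O$ is a limit of test functions supported outside $\overline\O$. So $\pair{q,uv}$ depends only on the restrictions of $u$ and $v$ to $\O$, and is a bounded form on $H^1(\O)$.

\begin{definition}
A function $u\in H^1(\O)$ is a \emph{solution} for $q$ if
\[
\pair{\d_\nu u,v}:=\int_\O\nabla u\cdot\nabla v\,dm-\pair{q,uv}
\]
vanishes for all $v\in H^1_0(\O)$. The formula then defines $\d_\nu u\in H^{-1/2}(\d\O)$. The \emph{Cauchy data} of $q$ are the pairs $(u|_{\d\O},\d_\nu u)$ of all solutions. If each element of $H^{1/2}(\d\O)$ is the trace of exactly one solution, they form the graph of the \emph{Dirichlet-Neumann map} $\Lambda_q$. As in \cite{BIY}, we set
\[
d(q_1,q_2)=\sup\big\{\abs{\pair{q_1-q_2,u_1u_2}}:u_j\text{ is a solution for }q_j,\ \norm{u_j}_{H^1(\O)}\le1\big\}.
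\]
\end{definition}

\begin{lemma}\label{data}
If $q_1$ and $q_2$ have the same Cauchy data, then $d(q_1,q_2)=0$. If both Dirichlet-Neumann maps exist, then $d(q_1,q_2)\le C_\O\norm{\Lambda_{q_1}-\Lambda_{q_2}}_{H^{1/2}\to H^{-1/2}}$.
\end{lemma}
\begin{proof}
The definition gives Alessandrini's identity
\[
\pair{q_1-q_2,u_1u_2}=\pair{\d_\nu u_2,u_1}-\pair{\d_\nu u_1,u_2}.
\]
In particular the right side vanishes for any two Cauchy pairs of a single potential. This proves the first claim and the symmetry of $\Lambda_q$. By that symmetry, the right side equals $\pair{(\Lambda_{q_2}-\Lambda_{q_1})u_1,u_2}$ when the maps exist.
\end{proof}

The boundary data determine Faddeev's solutions outside the domain, see \cite{Na}. A quantitative form of this lets us match the two logarithms far from $\O$.

\begin{theorem}\label{matching}
Let $\mathcal K\subset\Pot$ be compact. There are a compact set $\mathcal F\subset\N_0$ and a constant $C$ with the following property. For $q_1,q_2\in\mathcal K$ there are $h,\tilde h\in H^1_{loc}$ with first derivatives in $\mathcal F$, such that $h-\tilde h$ has compact support in $D_4$ and
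\[
\Ric h=q_1,\qquad \Ric\tilde h=q_2+\varrho,\qquad \supp\varrho\subset D_4\setminus D_3,\qquad \norm\varrho_\infty\le Cd(q_1,q_2).
\]
\end{theorem}
\begin{proof}
By lemma \ref{average}, finitely many of the open sets $\{[q_1^\kappa]<\eps_0,\ [q_2^\kappa]<\eps_0\}$ cover $\mathcal K\times\mathcal K$. So we may fix $\kappa$ and assume $[q^\kappa]\le\eps_0$ on $\mathcal K$. Apply theorem \ref{riccati} to $q_j^\kappa$ and compose all functions with $z\mapsto\bar\kappa z$. We keep the letters $L,X,Y,Z$ for the transported objects, and let constants depend on $\kappa$. We obtain
\[
h_j=i\bar\kappa z/2+r_j,\qquad \Ric h_j=q_j,\qquad f_j=e^{r_j},\qquad (L+q_j)f_j=0.
\]
For $\abs z>2$ we have $\abs{f_j-1}\le\frac12$. There $r_j=\Log f_j$, because the difference is in $H^1_{loc}\cap L^4$ and takes values in $2\pi i\mathbb Z$.

Write $d=d(q_1,q_2)$ and let $\varphi\in C_c^\infty(\{2<\abs z<5\})$. By the invertibility of $L+q_2$ and duality, there is $g$ with $\norm{\bar g}_X\le C\norm\varphi_{4/3}$ and
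\[
\pair{(L+q_2)u,g}=\int u\varphi\,dm\qquad\text{for all }u\in X.
\]
Taking $u\in C_c^\infty(D_2)$ shows that $u_2=e^{-i\bar\kappa z/2}g$ is a solution for $q_2$. Taking $u=f_1-f_2$ gives
\[
\Big\lvert\int(f_1-f_2)\varphi\,dm\Big\rvert=\abs{\pair{q_1-q_2,e^{h_1}u_2}}\le Cd\norm\varphi_{4/3}.
\]
Thus the $L^4$ norm of $f_1-f_2$ on $2<\abs z<5$ is at most $Cd$. The functions $e^{i\bar\kappa z/2}f_j$ are harmonic and uniformly bounded there. Interior estimates and $r_j=\Log f_j$ now give
\begin{equation}\label{annulus}
\norm{h_j}_{C^2}\le C,\qquad\norm{h_1-h_2}_{C^2}\le Cd\qquad\text{on }3\le\abs z\le4.
\end{equation}

Fix $\chi\in C_c^\infty(D_4)$ equal to one near $\overline{D_3}$. Put $h=h_1$ and $\tilde h=\chi h_2+(1-\chi)h_1$. Then $\varrho=\Ric\tilde h-\Ric h_2$ vanishes near $\overline{D_3}$ and outside $\supp\chi$, and \eqref{annulus} gives its bound. Finally,
\[
\nabla\tilde h=\chi\nabla h_2+(1-\chi)\nabla h_1+(r_2-r_1)\nabla\chi.
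\]
Since $r_j\in Z$ depends continuously on $q_j$ and $X\subset L^4\subset\N_0$, both gradients range over compact subsets of $\N_0$.
\end{proof}

\section{The proof}
Throughout this section $Q=q_1-q_2$ and $d=d(q_1,q_2)$. We begin with two lemmas which serve only to pass from $H^{-1}$ to $L^p$. Fix a Schwartz function $\psi$ with $\widehat\psi\in C_c^\infty(D_1)$ and $\widehat\psi(0)=1$, and let $S_K$ be convolution with $K^2\psi(K\cdot)$. The first lemma deals with the jump of $Q$ across $\d\O$.

\begin{lemma}\label{cone}
Let $s>0$, $1\le p\le\infty$, $\eps>0$ and $\norm Q_{B^s_{p,\infty}(\O)}\le M$. For $K\ge K_0(\O,s,p,\eps)$,
\begin{align}
\norm Q_p&\le C\norm{S_KQ}_{L^p(D_2)}+CMK^{-s},\label{coneA}\\
\norm{\Pi_KQ}_{H^{-1}}&\le\eps\norm Q_p+C_\eps MK^{-s}.\label{coneB}
\end{align}
\end{lemma}
\begin{proof}
The Lipschitz domain $\O$ is a finite union of sets $\O'$, each having a disc $O$ such that $z+ty\in\O$ for $z\in\O'$, $y\in O$ and $0\le t\le t_0$. Fix an integer $m>s$. For $y\in O$ and $0<\ell\le t_0/m$, the sum $\sum_j(-1)^j\binom mjQ(z+j\ell y)$ involves only points of $\O$. Its $L^p(\O')$ norm is therefore at most $CM\ell^s$. Average it in $y$ against a function in $C_c^\infty(O)$ with integral one, and separate the term $j=0$. We get finitely many $\varphi^i\in C_c^\infty$ such that, with $\varphi_\ell=\ell^{-2}\varphi(\cdot/\ell)$,
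\begin{equation}\label{coneFormula}
\norm Q_p\le CM\ell^s+\sum_i\norm{\varphi^i_\ell*Q}_{L^p(\O)}.
\end{equation}
Since $\norm{(1-S_K)\varphi^i_\ell}_1\le C(K\ell)^{-1}$, for small $\ell$ the sum is at most $C\norm{S_KQ}_{L^p(D_2)}+C(K\ell)^{-1}\norm Q_p$. Choosing $K\ell$ to be a large constant proves \eqref{coneA}.

As $\O$ is bounded, it suffices to prove \eqref{coneB} for $p=1$. Take $1<\tau\le2$ with $\alpha=2-2/\tau<s$. Then $L^\tau\subset H^{\alpha-1}$ and $B^s_{1,\infty}\subset B^{s-\alpha}_{\tau,\infty}$. Formula \eqref{coneFormula} for the latter space and Young's inequality give
\[
\norm{\Pi_KQ}_{H^{-1}}\le CK^{-\alpha}\norm Q_\tau\le C(K\ell)^{-\alpha}\big(M\ell^s+\norm Q_1\big).
\]
Again choose $K\ell$ to be a large constant.
\end{proof}

The second lemma uses linear phases. We read the terms of a Neumann series as Fourier transforms, as in \cite{Br}; a related device appears in \cite{CW}.

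\begin{lemma}\label{Lp}
Let $1\le p\le\infty$, $1<\tau\le2$ and $M,\eps>0$. There is $C$ such that if $\norm{q_j}_{L^{p\tau}(\O)}\le M$ and $K\ge1$, then
\[
\norm{S_KQ}_{L^p(D_2)}\le\eps\norm Q_p+C\norm Q_{H^{-1}}+Ce^{CK}d.
\]
\end{lemma}
\begin{proof}
Let $e_k=e^{ik\cdot z}$ and $\gamma=2\tau/(2\tau-1)<2$. Take $\chi\in C_c^\infty(D_3)$ with $0\le\chi\le1$ and $\chi=1$ on $D_2$. For $a,b\in L^\gamma$ supported in $D_7$ define
\begin{align*}
T_q[a,b]f(z)&=\tfrac14\,a*\big(\chi e_{-k}\,(b*(e_kqf))\big)(z)\\
&=\tfrac14\iint a(x)b(y)\chi(z-x)e^{-ik\cdot y}(qf)(z-x-y)\,dm(x)\,dm(y).
\end{align*}
This operator is bounded on $L^\infty$, because Young's inequality gives
\begin{equation}\label{young}
\norm{\abs a*\abs b*\abs q}_\infty\le\norm a_\gamma\norm b_\gamma\norm q_\tau.
\end{equation}
Let $\lambda$ be $1/\pi z$ times a real cutoff in $C_c^\infty(D_7)$ equal to one on $D_6$. Put $T_1=T_{q_1}[\lambda,\bar\lambda]$ and $T_2=T_{q_2}[\bar\lambda,\lambda]$. The inner convolution maps $L^\tau\to L^2$, so $T_j:L^\infty\to H^1(D_2)$ is bounded uniformly in $k$. If $f_j+T_jf_j=1$, then differentiation shows that $e^{i\bar kz/2}f_1$ and $e^{ik\bar z/2}f_2$ are solutions for $q_1$ and $q_2$.

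Split $\lambda=\lambda_0+\lambda_1$ with $\lambda_0\in C_c^\infty(D_7)$ and $\norm{\lambda_1}_\gamma\le\delta$, where $\delta$ is small. Accordingly $T_j=T_j^0+T_j'$, where both kernels of $T_j^0$ are smooth, and $T_j'$ is a sum of two operators $T_{q_j}[a,b]$ with $\norm a_\gamma\norm b_\gamma\le C\delta$. Integration by parts in the outer convolution gives
\[
\norm{T_j^0f}_{W^{1,\infty}}\le C_\delta(1+\abs k)^{-4}\norm f_\infty.
\]
Hence $f_j'=(1+T_j')^{-1}1$ exists for all $k$, and $f_j=(1+T_j)^{-1}1$ exists for $\abs k\ge k_0$. Both are uniformly bounded in the algebra $L^\infty\cap H^1(D_2)$. The identity $f_j-f_j'=-T_j'(f_j-f_j')-T_j^0f_j$ bounds their difference by $C\abs k^{-4}$, first in $L^\infty$ and then in $H^1(D_2)$. Therefore $J(k)=\int Qe_kf_1'f_2'\,dm$ satisfies
\begin{equation}\label{Jbound}
\abs{J(k)}\le Ce^{C\abs k}d+C(1+\abs k)^{-3}\norm Q_{H^{-1}}.
\end{equation}
For $\abs k<k_0$ this holds simply because $e_kf_1'f_2'$ is bounded in $H^1(D_2)$.

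Now expand $f_1'f_2'$ by the two Neumann series. There are $(m+1)2^m$ terms containing $m\ge1$ operators $T_{q^{(i)}}[a_i,b_i]$, arranged in at most two chains. Such a term contributes $\widehat\Gamma(-k)$ to $J(k)$, where
\[
\Gamma(\zeta)=\frac{(-1)^m}{4^m}\int Q(z)\prod_{i=1}^ma_i(x_i)b_i(y_i)\chi(z_i-x_i)q^{(i)}(z_i-x_i-y_i)\,dm(x_i)\,dm(y_i).
\]
Here $z=\zeta+y_1+\dots+y_m$. At the start of a chain $z_i=z$, and otherwise $z_i=z_{i-1}-x_{i-1}-y_{i-1}$. The function $\Gamma$ does not depend on $k$. For $p<\infty$, apply H\"older's inequality with the weight $\prod\abs{a_i}\abs{b_i}$, change the variable $\zeta$ to $z$, and use \eqref{young} from the end of each chain. This gives
\[
\norm\Gamma_p^p\le\norm Q_p^p\prod_i\big(\norm{a_i}_1\norm{b_i}_1\big)^{p-1}\norm{a_i}_\gamma\norm{b_i}_\gamma\norm{\abs{q^{(i)}}^p}_\tau.
\]
So $\norm\Gamma_p\le(CM\delta)^m\norm Q_p$, which is immediate also for $p=\infty$. The sum $\Sigma$ of all these functions converges in $L^1\cap L^p$, and $\norm\Sigma_p\le CM\delta\norm Q_p$. We have $J(k)=(\widehat Q+\widehat\Sigma)(-k)$, so
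\[
\norm{S_K(Q+\Sigma)}_\infty\le C\int_{\abs k\le K}\abs J\,dm.
\]
Use \eqref{Jbound}, with $\delta$ fixed so small that $\norm{S_K\Sigma}_p\le\eps\norm Q_p$.
\end{proof}

\begin{theorem}\label{main}
Let $\mathcal K\subset\Pot$ be compact. There is $C$ such that for all $q_1,q_2\in\mathcal K$ and $K\ge1$
\begin{equation}\label{master}
\norm{q_1-q_2}_{H^{-1}}\le Ce^{CK}d(q_1,q_2)+C\norm{\Pi_K(q_1-q_2)}_{H^{-1}}.
\end{equation}
In particular, any two potentials in $\Pot$ with the same Cauchy data are equal.
\end{theorem}
\begin{proof}
Take $h,\tilde h,\varrho$ from theorem \ref{matching}, and put $w=h-\tilde h$ and $b=\db w$. Since $w$ has compact support, $\norm{\d w}_2=\norm b_2=\frac12\norm{\nabla w}_2$. Apply theorem \ref{dirac} with the coefficients \eqref{coefficients}. This fixes $n$ in terms of $\mathcal K$. Let
\[
I(k)=\int_D\big(\d w\,VU'+\db w\,UV'\big)dm,\qquad I_0(k)=\int_DEb\,dm.
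\]
By lemma \ref{convert}, $4I(k)=\pair{Q-\varrho,u\tilde u}$. The restrictions of $u$ and $\tilde u$ to $\O$ are solutions for $q_1$ and $q_2$, so $\abs{I(k)}\le Ce^{C\abs k}d$. We have $\norm{I-I_0}_2\le\norm b_2$ by \eqref{almostFourier}, and $\norm{I_0}_2=2\pi\norm b_2$ by Plancherel's theorem. Hence
\begin{equation}\label{step1}
(2\pi-1)\norm b_2\le Ce^{CK}d+\norm{I_0}_{L^2(\abs k>2K)}.
\end{equation}
Fix $\theta\in C_c^\infty$ equal to $e^{in\Re z^2}$ on $D_4$. Then $I_0(-k)=(2\pi)^{-2}\widehat\theta*\widehat b(k)$. Splitting $\widehat b$ at $\abs\xi=K$ and using the decay of $\widehat\theta$ gives
\begin{equation}\label{step2}
\norm{I_0}_{L^2(\abs k>2K)}\le C\norm{\Pi_Kb}_2+CK^{-1}\norm b_2.
\end{equation}

To return to the potentials, put $F=\nabla h+\nabla\tilde h$ and note that
\begin{equation}\label{difference}
Q=\varrho-\Delta w-F\cdot\nabla w.
\end{equation}
By compactness $F=F'+F''$ with $\norm{F'}_\N\le\eps$ and $\norm{F''}_\infty\le C_\eps$. Thus
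\begin{equation}\label{step3}
\norm{\Pi_Kb}_2\le C\norm{\Pi_K\Delta w}_{H^{-1}}\le C\norm{\Pi_KQ}_{H^{-1}}+Cd+C(\eps+C_\eps K^{-1})\norm b_2.
\end{equation}
Insert \eqref{step2} and \eqref{step3} into \eqref{step1}. For a small $\eps$ and all $K\ge K_0(\mathcal K)$, the terms with $\norm b_2$ can be absorbed, and
\[
\norm b_2\le Ce^{CK}d+C\norm{\Pi_KQ}_{H^{-1}}.
\]
Formula \eqref{difference} also gives $\norm Q_{H^{-1}}\le Cd+C\norm b_2$. This proves \eqref{master} for $K\ge K_0$, and the case $K=K_0$ implies it for smaller $K$. For uniqueness take $\mathcal K=\{q_1,q_2\}$, use lemma \ref{data} and let $K\to\infty$.
\end{proof}

\begin{theorem}\label{stability}
Let $\O\subset\R^2$ be a bounded Lipschitz domain and $M>0$.
\begin{enumerate}
\item Let $s>0$ and $1\le p\le\infty$. There is $C=C(\O,M,s,p)$ such that if $\norm{q_j}_{B^s_{p,\infty}(\O)}\le M$, then
\[
\norm{q_1-q_2}_{L^p(\O)}\le C\,\omega\big(d(q_1,q_2)\big)^s.
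\]
\item Let $-1\le t<s$. There is $C=C(\O,M,s,t)$ such that if $\supp q_j\subset\overline\O$ and $\norm{q_j}_{H^s(\R^2)}\le M$, then
\[
\norm{q_1-q_2}_{H^t(\R^2)}\le C\,\omega\big(d(q_1,q_2)\big)^{s-t}.
\]
\end{enumerate}
When the Dirichlet-Neumann maps exist, $d(q_1,q_2)$ may be replaced by $\norm{\Lambda_{q_1}-\Lambda_{q_2}}$.
\end{theorem}
\begin{proof}
In the first case the potentials are bounded in $L^{p\tau}(\O)$ for some $\tau\in(1,2]$. So in both cases they lie in a fixed compact subset of $\Pot$, by remark \ref{examples}. By theorem \ref{main} and the a priori bounds, we may assume that $d$ is positive and small.

For the first claim, \eqref{coneA} and lemma \ref{Lp} with a small $\eps$ give
\[
\norm Q_p\le C\big(\norm Q_{H^{-1}}+e^{CK}d+K^{-s}\big)
\]
for all large $K$. Estimate $\norm Q_{H^{-1}}$ by \eqref{master} and then use \eqref{coneB} with a new, smaller $\eps$. After absorbing $\norm Q_p$ we have
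\[
\norm Q_p\le C_1\big(e^{C_1K}d+K^{-s}\big).
\]
Choose $K=(2C_1)^{-1}\ln d^{-1}$. The first term in the parentheses becomes $d^{1/2}\le C\omega(d)^s$, and the claim follows.

For the second claim, insert $\norm{\Pi_KQ}_{H^{-1}}\le2MK^{-s-1}$ into \eqref{master} and choose $K$ in the same way. This proves the case $t=-1$. The others follow by interpolation with $\norm Q_{H^s}\le2M$. The last sentence follows from lemma \ref{data}.
\end{proof}

\begin{remark}
For the class $W^{\eps,a}(\O)$, $a>2$, of \cite{Bl}, the exponent $\min(4\eps,1)/8$ becomes $\eps$ and the $L^2$ norm becomes the $L^a$ norm. For potentials which are only bounded in $L^p(\O)$, $1<p\le2$, the second claim gives $\norm{q_1-q_2}_{H^{-1}}\le C\omega(d)^{2-2/p}$. We do not claim that this last exponent is optimal when $p<2$.
\end{remark}

\section{Optimality}
As in \cite{Ma}, the lower bound rests on the fact that harmonic functions are approximated exponentially fast in the interior. We replace the counting argument used there by the Borsuk-Ulam theorem, with the parametrization from Pinkus' proof of the Hobby-Rice theorem \cite{Pi}.

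\begin{theorem}\label{lower}
Let $s\ge-1$ and let $a>0$ be small. For every large integer $N$ there is a real $q_N\in C_c^\infty(\O)$ such that $\Lambda_{q_N}$ and $\Lambda_{-q_N}$ exist and
\begin{gather*}
\norm{\Lambda_{q_N}-\Lambda_{-q_N}}\le Ce^{-cN},\qquad \norm{q_N}_1\ge caN^{-s},\qquad \norm{q_N}_{C^l}\le C_laN^{l-s},\\
c_taN^{t-s}\le\norm{q_N}_{H^t}\le C_taN^{t-s}
\end{gather*}
for all integers $l\ge0$ and all $t\ge-1$. Consequently, the moduli $\omega^s$ and $\omega^{s-t}$ in theorem \ref{stability} cannot be replaced by $o(\omega^s)$ and $o(\omega^{s-t})$. This remains true for real potentials, and for $W^{s,p}$ or $C^s$ in place of the Besov space.
\end{theorem}
\begin{proof}
Fix a disc $O$ whose concentric double lies in $\O$, and a closed square inside $O$. Divide the square into $N^2$ equal squares with centres $z_j$. Fix a real nonzero $\varphi\in C_c^\infty$ with small support around the origin. For $\alpha\in[-1,1]^{N^2}$ put
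\[
q^\alpha=aN^{-s}\sum_j\alpha_j\,(\Delta\varphi)\big(N(z-z_j)\big).
\]
The terms have disjoint supports, and $q^\alpha$ is the divergence of a field bounded by $CaN^{-s-1}$. This gives the upper bounds in $C^l$ and $H^{-1}$, and the other upper bounds follow by interpolation. It also gives $\norm{q^\alpha}_\M\le Ca$. So for small $a$ the Dirichlet problem for $q=q^\alpha$ is solved by a Neumann series. With $\Delta_\O$ the Dirichlet Laplacian and $u,v\in H^1(\O)$ harmonic,
\[
\beta_\alpha(u,v):=\pair{(\Lambda_0-\Lambda_q)u,v}=\sum_{j\ge0}\int_\O qv\,(-\Delta_\O^{-1}q)^ju\,dm.
\]
Only $qu$ and $qv$ occur here, so $\abs{\beta_\alpha(u,v)}\le C\norm u_{H^1(O)}\norm v_{H^1(O)}$.

The real harmonic polynomials of degree at most $\nu=\lfloor N/3\rfloor$ form a space of dimension $2\nu+1$. The restriction of $\beta_\alpha-\beta_{-\alpha}$ to this space is a continuous odd function of $\alpha$ with values in $\R^m$, where $m=(2\nu+1)^2\le N^2/2$. Given a point $(x_0,\dots,x_m)$ of the unit sphere $S^m$, cut $[0,N^2]$ into consecutive intervals of lengths $N^2x_i^2$. Take the step function equal to the sign of $x_i$ on the $i$th interval, and let $\alpha_j(x)$ be its integral over $[j-1,j]$. The map $x\mapsto\alpha(x)$ is continuous and odd, and $\abs{\alpha_j(x)}=1$ for all but at most $m$ indices. By the Borsuk-Ulam theorem there is $\alpha=\alpha(x)$ for which $\beta_\alpha=\beta_{-\alpha}$ on these polynomials. Put $q_N=q^\alpha$.

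A harmonic $u\in H^1(\O)$ differs from its Taylor polynomial of degree $\nu$ at the centre of $O$ by at most $Ce^{-c\nu}\norm u_{H^1(\O)}$ in $H^1(O)$. The bound for $\Lambda_{q_N}-\Lambda_{-q_N}$ follows. At least half of the coefficients are $\pm1$, which gives the lower bounds in $L^1$ and $L^2$. The other lower bounds follow from the one in $L^2$, the upper bounds, and the convexity of $t\mapsto\ln\norm{q_N}_{H^t}$.

Finally, $\norm{q_N}_{H^s}\le Ca$. If $s>0$, interpolation gives the same bound in $B^s_{p,\infty}$, $W^{s,p}$ and $C^s$. So for small $a$ the pairs $\pm q_N$ satisfy the a priori bounds, while $\omega(\norm{\Lambda_{q_N}-\Lambda_{-q_N}})\le C/N$.
\end{proof}

The case $s=t=-1$ shows that a bound in $H^{-1}$ alone gives no stability in $H^{-1}$. The last theorem shows that $L\log L$ is the endpoint for uniqueness in the scale $L(\log L)^a$.

\begin{theorem}\label{counter}
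There is $q\ge0$, belonging to $L(\log L)^a(\O)$ for all $0\le a<1$, with the following property. If $q_0\in L^\infty(\O)$, $u\in H^1(\O)$, $qu\in L^1_{loc}(\O)$ and $\Delta u+(q+q_0)u=0$ as distributions, then $u=0$. In particular $q$ and $q+1$ have the same Cauchy data, namely $\{(0,0)\}$.
\end{theorem}
\begin{proof}
Fix a radial $\theta\in C_c^\infty(D_{1/2})$ with $\theta\ge0$ and integral one. For large $T$ put $\theta_T=e^{2T}\theta(e^T\cdot)$ and $\phi_T=\frac1{2\pi}\ln\abs{\cdot}*(\theta-\theta_T)$. By Newton's theorem $\phi_T\in C_c^\infty(D_{1/2})$, and in that disc $\phi_T=-\frac1{2\pi}\ln(e^{-T}+\abs z)+O(1)$. Thus $\norm{\phi_T}_2\le C$, $\norm{\phi_T}_\infty\le CT$, and $\phi_T\ge cT$ on $\supp\theta_T$. Let $W_T=\theta_T/\phi_T$ there and $W_T=0$ elsewhere. Then
\[
(\Delta+W_T)\phi_T=\theta,\qquad 0\le W_T\le C\theta_T/T.
\]
Since $\norm{\theta_T}_{H^{-1}}\le C\sqrt T$, we have $\int W_T\abs u\,dm\le CT^{-1/2}\norm u_{H^1}$. Also $\int W_T\ln^a(e+W_T)\,dm\le CT^{a-1}$, so $W_T\to0$ in $L(\log L)^a$ for $a<1$.

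We define $q_1,q_2,\dots$ inductively, starting from $T_0=1$. Choose $0<r_m\le1/m$ with $r_m^2\norm{q_1+\dots+q_{m-1}}_\infty\le1/m$, and put
\[
q_m=\sum_{y\in r_m\mathbb Z^2\cap\O}r_m^{-2}W_{T_m}\Big(\frac{z-y}{r_m}\Big).
\]
Here $T_m>T_{m-1}$ is so large that the norm of $q_m$ in $L(\log L)^{1-1/m}$ is at most $2^{-m}$, and $\int_\O q_m\abs u\,dm\le2^{-m}T_{m-1}^{-1}\norm u_{H^1(\O)}$ for all $u$. Then $q=\sum_{m\ge1}q_m$ has the stated integrability.

Let $u$ be as in the statement and $\zeta\in C_c^\infty(\O)$. For large $m$ the function
\[
v_m=\sum_yr_m^2\zeta(y)\phi_{T_m}\Big(\frac{z-y}{r_m}\Big)
\]
is in $C_c^\infty(\O)$. Moreover $(\Delta+q_m)v_m=\sum_y\zeta(y)\theta((z-y)/r_m)$ converges to $\zeta$ weakly in $L^2$. The other parts of the potential contribute
\[
\Big\lvert\int_\O uv_m\sum_{j\ge0,\ j\ne m}q_j\,dm\Big\rvert\le Cr_m^2\norm{q_0+\dots+q_{m-1}}_\infty+CT_m\sum_{j>m}2^{-j}T_{j-1}^{-1}\to0.
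\]
Testing the equation with $v_m$ and letting $m\to\infty$ gives $\int u\zeta\,dm=0$. Hence $u=0$.
\end{proof}

\begin{remark}
The potential in theorem \ref{counter} has no Dirichlet-Neumann map. We leave open whether uniqueness holds among those potentials in $L^1\setminus\Pot$ for which such a map exists.
\end{remark}

\end{document}
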